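# Energy Level Diagrams for Inclined Black Hole Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equatorial orbit around a spinning black hole closes when one frequency ratio is rational. An inclined orbit needs two. We prove that the two rationals, together with one conserved measure of total angular momentum, select at most one set of orbital constants. When the angular momentum and the first rational are fixed, the energy increases strictly with the second. The proof covers every stable bound orbit and every spin $0<a\le M$. It establishes van de Meent's conjecture that the three Mino frequencies determine a bound Kerr orbit. We also identify the smallest accessible precession and prove the previously observed growth of the precession with energy.

---

The spectrum of an atom is useful because its quantum numbers name its states. Levin [1] drew the analogous diagrams for equatorial Kerr orbits. They rest on the rational $q$ of Levin and Perez-Giz [2], which counts the leaves and whirls of a closed orbit, and Ref. [1] gives $q(a,E,L)$ in elliptic integrals. The ordering of the levels was found numerically. Later work mapped the Schwarzschild levels in detail [3] and tested the Kerr ordering by numerical scans [4]. Grossman, Levin and Perez-Giz [5] extended the tables to inclined orbits that close in $r$ and $\theta$, again finding numerically that the rational grows with energy. Fully closed inclined orbits require a second rational [1,6].

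Whether such labels name a unique orbit is a delicate question. Distinct Kerr orbits can share all three Boyer–Lindquist frequencies [7]. Van de Meent [8] conjectured, from plots, that this never happens for the frequencies in Mino time [9], and later work has drawn on that evidence [10]. We know of no earlier proof. We give one here and obtain from it energy level diagrams for fully three-dimensional motion. Every decimal constant below is an exact or safely rounded bound that can be checked by hand.

## I. Periodic Orbits and Pairs of Rationals

Set $M=1$ and fix $0<a\le1$. From the specific energy $E$, axial angular momentum $L_z$ and Carter constant $Q$, form

$$
\begin{gathered}
A=1-E^2,\qquad b=a(L_z-aE),\qquad K=Q+(L_z-aE)^2,\qquad N=EK+b,\\
F=a^2Q=a^2K-b^2,\qquad G=AF,\qquad C=L_z^2+Q+a^2A=a^2+K+2Eb .
\end{gathered}
$$

Let $P=Er^2-b$, $S=r^2+K$ and $\Delta=r^2-2r+a^2$. With overdots for Mino time, Carter's equations [11] are

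$$
\begin{aligned}
\dot r^2&=R=P^2-\Delta S=-Ar^4+2r^3-Cr^2+2Kr-F,\\
\dot\theta^2\sin^2\theta&=Q-C\cos^2\theta+a^2A\cos^4\theta,\\
\dot\varphi&=aP/\Delta-aE+L_z/\sin^2\theta .
\end{aligned}\tag{1}
$$

A *stable bound orbit* has $0<E<1$ and $Q\ge0$, and $R$ has real roots $r_1\ge r_2>r_3\ge r_4$ with $r_2>r_+=1+\sqrt{1-a^2}$. It moves between $r_2$ and $r_1$. We identify orbits that differ only in initial phases, and call the set of such $(E,L_z,Q)$ the domain $\mathcal D$. Since $R(r_+)\ge0$, and $R<0$ for $r<0$, we have $r_3\ge r_+\ge1$ and $r_4\ge0$.

Let $\Upsilon_r,\Upsilon_\theta,\Upsilon_\varphi$ be the Mino frequencies, with the usual limiting values for spherical and equatorial orbits. The nodal frequency is

$$\nu=\Upsilon_\varphi-\operatorname{sgn}(L_z)\,\Upsilon_\theta .$$

It extends analytically through $L_z=0$, where either sign convention may be used for $\Upsilon_\varphi$. Following Refs. [5,6], define

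$$q_\theta=\Upsilon_\theta/\Upsilon_r-1,\qquad q_\nu=\nu/\Upsilon_r .$$

These measure the periastron and nodal precessions per radial cycle. An eccentric inclined orbit closes when both are rational.

For total angular momentum we use $\Upsilon_\theta$. It is conserved, and it reduces to the usual total angular momentum when $a=0$.

## II. Energy Level Diagrams

The following statements hold for every $0<a\le 1$.

**(a) The levels are ordered.** The orbits with given $\Upsilon_\theta$ and $q_\theta$, if there are any, form a single arc, possibly reduced to a point. The arc starts at a spherical or a retrograde equatorial orbit. It ends at a prograde equatorial orbit or approaches $E=1$. Along it $E$, $q_\nu$, $\Upsilon_\varphi$ and the apastron increase strictly, while the periastron decreases strictly.

**(b) The labels are unique.** The map $(E,L_z,Q)\mapsto(\Upsilon_r,\Upsilon_\theta,\nu)$ is one-to-one on $\mathcal D$ and its Jacobian never vanishes. The triple $(\Upsilon_r,\Upsilon_\theta,\Upsilon_\varphi)$ also determines the orbit.

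**(c) There is a floor.** For given $\Upsilon_\theta$, the smallest $q_\theta$ belongs to the unique prograde circular equatorial orbit with that $\Upsilon_\theta$.

**(d) Precession grows with energy.** At fixed $L_z$ and $Q$, $\partial q_\theta/\partial E>0$. For the equatorial $q=\operatorname{sgn}(L_z)\Upsilon_\varphi/\Upsilon_r-1$ of Ref. [1], $\partial q/\partial E>0$ and $\partial q/\partial|L_z|<0$.

Statement (b) is the conjecture of Ref. [8], and (d) confirms the trends seen in Refs. [1,5]. By (a), each $\Upsilon_\theta$ and rational $q_\theta$ carries an energy level diagram, with one level for each rational $q_\nu$ in an interval, arranged in increasing order. Nonzero spin is necessary, since the frequencies do not detect inclination when $a=0$.

The rest of the paper proves these statements.

## III. Closed Form Expressions for the Frequencies

The resolvent cubic of $R$ is

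$$f(y)=(y^2-4G)(y-C)+4(Ky-F-AK^2).$$

Its roots are

$$y_1=A(r_1r_2+r_3r_4)>y_2=A(r_1r_3+r_2r_4)\ge y_3=A(r_1r_4+r_2r_3).$$

Define

$$g=\frac{y_2+y_3}2,\quad h=y_1-g,\quad x=\frac gh,\quad \xi=\frac{(y_2-y_3)^2}{4h^2},\quad \xi_0=\frac{4G}{C^2},\quad W=1-2Ag .$$

The elliptic integral of Fujita and Hikida [12] for $\Upsilon_r$ is the arithmetic–geometric mean of $\sqrt{y_1-y_2}$ and $\sqrt{y_1-y_3}$. With the classical function $\mathcal F={}_2F_1(\tfrac14,\tfrac34;1;\cdot)$, their radial and polar results become

$$\frac1{\Upsilon_r}=\frac{\mathcal F(\xi)}{\sqrt h},\qquad \frac1{\Upsilon_\theta}=\frac{\mathcal F(\xi_0)}{\sqrt C}. \tag{2}$$

The Taylor coefficients of $\mathcal F$ obey $(i+1)c_{i+1}=\big(i+\tfrac3{16(i+1)}\big)c_i$. Comparing coefficients gives

$$\tfrac34\le j(\xi)\equiv\frac{4\mathcal F'(\xi)}{\mathcal F(\xi)}\le\frac{3}{4(1-\xi)} . \tag{3}$$

*Bounds on the constants.* The roots of $R$ sum to $2/A$. Put $t=r_3+r_4\ge1$, so that $At<1$, $g=t(1-At/2)$ and $W=(1-At)^2$. Then

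$$A<\tfrac23,\qquad Ar_2\le1-\tfrac A2,\qquad C=h+3g>3g\ge3\big(1-\tfrac A2\big)>2 . \tag{4}$$

Bounding $r_1r_2$ and $r_3r_4$ by squared means gives $Ah\le W$. Also $W\le E^4\le E^2g$ and $1-W=2xAh$. Hence

$$Ah\le W\le E^2g,\qquad (1+2x)^{-1}\le W\le1 . \tag{5}$$

Next, $y_3\ge2\sqrt G$, and the linear coefficient of $f$ gives $4K\le(y_1+y_3)(y_2+y_3)$. Therefore

$$\xi\le\min(x^2,1)\le x,\qquad 4G\le g^2,\qquad 2K\le g(h+2g). \tag{6}$$

Orbits with $b<0$ obey stronger bounds. Here $C<K+1$, while (6) gives $2K\le g(C-g)\le 2C^2/9$. Thus $3\sqrt K\le C<K+1$ with $K>1$, which forces $K>6.8$. Also $AC\le W+3Ag\le3/2$. If $K\ge16$ then $|b|\le\sqrt K\le K/4$. Otherwise $2E|b|\le K+1-3\sqrt K\le5K/16$. Altogether, for $b<0$,

$$K>6.8,\quad C>7.8,\quad A<0.2,\quad E>0.89,\quad |b|\le\min\Big(\frac K4,\frac C3,\frac{gC}8\Big),\quad N>0.71EK. \tag{7}$$

*Contour form.* We deform the period integrals in the complex plane, as in Sommerfeld's treatment of the Kepler problem. Let $\mathrm{CT}$ denote the constant Laurent coefficient, and put

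$$w=-\frac R{r^2}=Ar_1r_2\Big(1-\frac r{r_1}\Big)\Big(1-\frac r{r_2}\Big)\Big(1-\frac{r_3}r\Big)\Big(1-\frac{r_4}r\Big),\qquad r_3<|r|<r_2 .$$

Then $1/\Upsilon_r=\mathrm{CT}\,w^{-1/2}$. The radial average of $P/\Delta$ is $\Upsilon_r\mathrm{CT}[(P/\Delta)w^{-1/2}]$, because $P/\Delta$ is regular for $|r|>r_3$.

The polar motion is the same problem with $r=ia\cos\theta$ and with $\Delta$ replaced by $\Delta_0=r^2+a^2$. Then $w$ becomes $w_0=Ar^2+C+F/r^2$, and the last two terms of $\dot\varphi$ equal $-aP/\Delta_0$. We expand on the circle $|r|^2=C/2A$, which also encloses the poles $r=\pm ia$. There $P=-aL_z$ and $w_0=L_z^2$, so the residues account for exactly the term $\operatorname{sgn}(L_z)\Upsilon_\theta$. This leaves

$$\frac\nu a=\Upsilon_r\mathrm{CT}\Big[\frac P\Delta w^{-1/2}\Big]-\Upsilon_\theta\mathrm{CT}\Big[\frac P{\Delta_0}w_0^{-1/2}\Big]. \tag{8}$$

These forms show that $\Upsilon_r,\Upsilon_\theta,\nu$ are analytic on a neighborhood of $\mathcal D$.

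## IV. Variations of the Frequencies

For a polynomial $p$, define

$$m(p)=\Upsilon_r\,\mathrm{CT}\big[p\,r^{-2}w^{-3/2}\big],\qquad m_i=m(r^i).$$

Define $n(p)$ and $n_i$ in the same way from $\Upsilon_\theta$ and $w_0$. Then $m(R)=-1$ and $-2\,\delta\ln\Upsilon_r=m(\delta R)$.

We use $(E,b,K)$ as coordinates and write $k=-\delta K/2$ and $\delta P=r^2\delta E-\delta b$. From $R=P^2-\Delta S$,

$$-\delta\ln\Upsilon_r=m(P\delta P+k\Delta),\qquad \Upsilon_r\,\delta\,\mathrm{CT}\Big[\frac P\Delta w^{-1/2}\Big]=m(S\delta P+kP). \tag{9}$$

The same formulas hold for the polar motion with $n$ and $\Delta_0$.

*Polar moments.* Write $j_0=j(\xi_0)$. Differentiating (2) gives

$$Cn_2=1+j_0\xi_0,\qquad n_0=-\kappa An_2,\qquad n_4=-\kappa Fn_2,\qquad \kappa C=\frac{2j_0}{1+j_0\xi_0}.$$

Put $\sigma=3\xi_0/[4(1-\xi_0)]$. By (6), $\xi_0\le x^2/(1+3x)^2$, so $\sigma\le\min(x/15,\,3/32)$. Then (3) yields

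$$Cn_2\le1+\sigma,\qquad \kappa C\le\tfrac32+\tfrac\sigma2<1.55,\qquad(\kappa C-1)Cn_2\le\tfrac12+\sigma . \tag{10}$$

*Radial moments.* Each factor of $w^{-3/2}$ has nonnegative Laurent coefficients. This survives multiplication by $1-r_3/r$ or $1-r/r_2$, so

$$m_i>0,\qquad r_3<m_{i+1}/m_i<r_2 . \tag{11}$$

Translating or rescaling $r$ leaves the period unchanged. Hence $m(R')=m(rR'-2R)=0$, that is,

$$2Am_3-3m_2+Cm_1-Km_0=0,\qquad Am_4-m_3+Km_1-Fm_0=0 . \tag{12}$$

For sharper information we vary the cubic. Define a linear functional $\lambda$ on quadratics by $\lambda(\delta f)=-2\,\delta\ln\Upsilon_r$. With $z=y_1-y$ and $e=1-\xi$ we have $f=-z(z^2-2hz+h^2e)$. Inserting $\delta f=z$ and $\delta f=z^2$ into (2), and using the translation invariance $\lambda(f')=0$, gives

$$\lambda(z)=\frac j{2h^2},\qquad\lambda(z^2)=\frac{je-1}{2h},\qquad\lambda_0\equiv\lambda(1)=\frac{4j+3-3je}{2h^3e},$$

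where $j=j(\xi)$. Now define

$$\eta=\frac{\lambda(y)}{\lambda_0}=y_1-sh,\qquad v=C-\eta=h(2x+s),\qquad \zeta=-h\,\lambda\big((y-\eta)^2\big),\qquad\psi=-\lambda_0f(\eta).$$

Substitution gives

$$\frac1s=\frac4e+\frac3{je}-3,\qquad\zeta=\frac{1-j(e-s)}2,\qquad\psi=\frac{1-2\zeta}3+s\zeta,\qquad\lambda_0f'(\eta)=\frac{3\zeta}h .$$

By (3), $5\le1/s\le8/e-3$. With $\beta=je\le3/4$ we also have $e/s\le(\beta+3)/\beta$, so $0<j(e-s)\le3\beta/(\beta+3)\le3/5$. Therefore

$$0<s\le\tfrac15,\qquad\tfrac15-s\le0.32\,\xi,\qquad\tfrac15\le\zeta<\tfrac12,\qquad\psi>0,\qquad\frac1{\lambda_0h^3}=\frac{2s}j\le\frac{8s}3 . \tag{13}$$

Varying $F,K,C,A$ in turn expresses the moments as

$$
\begin{gathered}
m_0=4\lambda_0(1-Av),\qquad m_1=2\lambda_0(\eta-2AK),\qquad m_4=4\lambda_0(K^2-Fv),\\
m_2=\lambda_0(\eta^2-4G)-\zeta/h=\lambda_0(2\eta v-4K)+2\zeta/h .
\end{gathered}\tag{14}
$$

Using $f'(\eta)=h^2(3s^2-4s+e)$ and (6), we can also write

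$$\mu\equiv\frac{m_2}{\lambda_0h^2}=\tfrac23(1+3x)(1-s)+\mu_1,\qquad 0\le\mu_1=x^2-\frac{4G}{h^2}+\frac\xi3\le\frac{4x^2}3 . \tag{15}$$

Direct multiplication in (14) gives

$$m_1^2-m_0m_2=\zeta m_0/h+4A\lambda_0\psi>0,\qquad(m_2-2\zeta/h)^2-m_0m_4=4v\lambda_0\psi , \tag{16}$$

and also

$$Fm_0-Km_1+\tfrac\eta2m_2=\psi+\tfrac{\eta\zeta}h,\qquad vm_1-Km_0-m_2=-\tfrac{2\zeta}h,\qquad\tfrac\eta2m_0-m_1+Am_2=\tfrac{2A\zeta}h .$$

Multiply the last three identities by $m_0,m_1,m_2$ respectively and add. Together with (16), this evaluates the two combinations we need:

$$
\begin{aligned}
D&\equiv m_2^2-m_0m_4=4\zeta m_2/h+\lambda_0h\,\Xi,\\
B&\equiv m(\Delta)m(S)-m(P)^2=m_0(\psi-\zeta v/h)-A\lambda_0h\,\Xi,\\
\Xi&\equiv4(2x+s)\psi-\frac{4\zeta^2}{\lambda_0h^3}\ \ge\ 4(2x+s)\psi-\tfrac{32}3s\zeta^2 .
\end{aligned}\tag{17}
$$

*A consequence of the horizon.* We claim that

$$b<E\rho,\qquad\text{where }\rho=m_1/m_0 . \tag{18}$$

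Write $2r^2-3r+a^2=2(r-r_+)(r-c)+(r_+-a^2)$, with $c=\tfrac32-r_+\le r_3/2$. Both $(1-r_+/r)(1-r_3/r)^{-1}$ and $(1-c/r)(1-r_3/r)^{-1/2}$ have nonnegative coefficients. Hence $2m_3\ge3m_2-a^2m_1$. The first identity in (12), with $m_2<\rho m_1$ from (16), then gives

$$2Ebm_1+K(m_1-m_0)\le E^2(3\rho-a^2)m_1 .$$

If $b\ge E\rho$, then $K\ge b^2\ge E^2\rho^2$, and this inequality implies $\Delta(\rho)\le0$. That contradicts $\rho>r_3\ge r_+$, so (18) holds. It follows that

$$m(P)>0,\qquad m(P-E\Delta)>E\,m(r-a^2)>0,\qquad P(r_2)>0 . \tag{19}$$

*Proof of (d).* At fixed $L_z$ and $Q$ we have $\tfrac12\partial_ER=Er^4+a^2Er^2-2br$. The polar version omits the last term. The second identity in (12) turns the difference into

$$E\,\partial_E\ln(1+q_\theta)=m_4-m_3+Q\,m(r-a^2)+(L_z-2aE)^2m_1+a^2E^2(m_2-m_1-n_2)+\kappa FE^2n_2 .$$

Comparing Laurent coefficients gives $m_2-m_1\ge m(r(r-r_3))\ge1/(Ar_1r_2)\ge1/y_1$, while (10) gives $n_2<1/y_1$. So every term is nonnegative, and $m_4-m_3>0$.

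For $Q=0$ we have $\Upsilon_\varphi/\Upsilon_r=\mathrm{CT}[(b/a+aP/\Delta)w^{-1/2}]$. Using (9) and $m(R)=-1$,

$$\Upsilon_r\,\partial_E\frac{\Upsilon_\varphi}{\Upsilon_r}=EL_zm_4+2am_3,\qquad\Upsilon_r\,\partial_{L_z}\frac{\Upsilon_\varphi}{\Upsilon_r}=Am_4-2m_3<0 .$$

The first expression has the sign of $L_z$, since (7) gives $E|L_z|>2$ for retrograde orbits. This proves (d).

## V. Nodal Precession and Energy

We now vary the orbit with $\Upsilon_r$ and $\Upsilon_\theta$ held fixed. Put

$$\hat E=E+\kappa Ab,\quad\hat b=b+\kappa EF,\quad\gamma=1-\kappa a^2A,\quad\hat m_0=m_0+\kappa Am_2,\quad\hat m_4=m_4+\kappa Fm_2 .$$

Here $\gamma>1-0.78A>0$. We have $\hat E\ge E$ when $b\ge0$, and $\hat E>0.78$ when $b<0$, by (7) and (10).

By (9), the condition $\delta\Upsilon_\theta=0$ reads $\hat E\,\delta b=\gamma k-\hat b\,\delta E$. The condition $\delta\Upsilon_r=0$ then reads $U\delta E=Vk$, where

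$$
\begin{aligned}
U&=m\big(P(\hat Er^2+\hat b)\big)=E\hat E\hat m_4-b\hat b\,\hat m_0,\\
V&=m(\gamma P-\hat E\Delta)=2\hat Em_1-aL_z\hat m_0 .
\end{aligned}\tag{20}
$$

Let $\mathcal X$ be the resulting vector field, normalized by $\delta E=V$ and $k=U$. We will show that both $E$ and $\nu$ increase along it.

*The hatted moments.* By (14), $\hat m_0=4\lambda_0(1-A\hat v)$ and $\hat m_4=4\lambda_0(K^2-F\hat v)$, where $\hat v=v-\kappa m_2/4\lambda_0$. Equations (10), (13) and (15) give

$$\frac{\hat v}g\ge1.99-0.4\frac\xi x-\frac{0.52x}{1+3x}.$$

So $\hat v>0$ always, and $\hat v\ge1.6g$ if $x<1/2$. In the latter case (6) and $\eta\ge h(x+0.8)$ also give $2K\le1.6g\eta$. Thus

$$\hat m_0\le4\lambda_0,\qquad\hat m_4\le4\lambda_0K^2 . \tag{21}$$

Moreover, if $x<1/2$ and $u\equiv\max(aL_z,0)/(\hat E\eta)<1$, then

$$V\ge4\lambda_0(1-1.6Ag)\hat E\eta(1-u)\ge5\lambda_0W\hat EK(1-u)/g . \tag{22}$$

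*Positivity of $U$ and $V$.* Suppose first that $b\ge0$. By (11) and (16), $m_2-m_1<r_2(m_1-m_0)$, so $m(\Delta)<(r_2-1)\,m(r-a^2)$. Since $V=\gamma\,m(P-E\Delta)-\kappa AaL_z\,m(\Delta)$, Eqs. (4) and (19) give

$$V>\big[\gamma E-\kappa aL_z(1-\tfrac32A)\big]\,m(r-a^2).$$

We have $\kappa aL_z\le1.55/\sqrt C\le0.895/\sqrt{1-A/2}$ and $1-\tfrac32A\le E^2(1-A/2)$. The subtracted term is therefore at most $0.895E\sqrt{1-3A/2}$, which is less than $E(1-0.78A)$. Hence $V>0$.

If $0\le b\le E$, then $m(Pr^2)$ and $m(P)$ are positive by (11), so $U>0$. If $b>E$, use

$$EU=\hat E\,m\big(P(Er^2+b)\big)+\kappa(E^2F-Ab^2)\,m(P).$$

By (12), $m(P(Er^2+b))=m_4-m_3+K\,m(r-a^2)>b^2m(r-1)$. Also, since $\kappa Ar_2<1$,

$$\kappa A\,m(P)<\kappa AE(r_2+1)\,m(r-1)<\hat E\,m(r-1).$$

Again $U>0$.

Now suppose $b<0$, so that (7) applies. Then $aL_z<1$ and $\hat m_0<(1+\kappa Ar_2)m_1<1.2m_1$, giving $V>0$. Also $F\le K$ and $v\le2C/3<2(K+1)/3$, so $K^2-Fv>0.23K^2$. With $-b\hat b\ge-K^2/16$ and (21), this gives $U>0$.

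So $E$ increases along $\mathcal X$, and $d\Upsilon_r$ and $d\Upsilon_\theta$ are everywhere independent.

*The variation of $\nu$.* Expanding in moments gives the identity

$$m(P)\,m(S\delta P+kP)-m(S)\,m(P\delta P+k\Delta)=ND\,\delta E-Bk . \tag{23}$$

Its polar analog has $n(P)=\hat En_2$, with $D$ replaced by $n_2^2(1-\kappa^2G)$ and $B$ by $-An_2^2(\kappa C-1-\kappa^2G)$. Put

$$T=NV/U>0,\qquad\chi=m(P)/\hat E=m_2-b\hat m_0/\hat E>0 .$$

Combining (8), (9), (10) and (23), we find along $\mathcal X$

$$\frac{m(P)}{aU}\,\delta\nu\ge\lambda_0(T\Gamma-\Lambda),\qquad\lambda_0\Gamma\equiv D-\chi n_2,\qquad\lambda_0\Lambda\equiv B+\chi A\frac{1/2+\sigma}C . \tag{24}$$

It remains to prove $T\Gamma>\Lambda$. Let $\Gamma_0$ and $\Lambda_0$ denote $\Gamma$ and $\Lambda$ with $\chi$ replaced by $m_2$.

*A lower bound on $\Gamma_0$.* By (15) and (17), $\Gamma_0/h=(4\zeta-hn_2)\mu+\Xi$. Using (10),

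$$\frac{\Gamma_0}h\ge\tfrac83(1+\zeta)x+\tfrac23J(\zeta)-\tfrac23\sigma+\mu_1(4\zeta-hn_2),$$

where $J(\zeta)=4\zeta-1+3s-8s\zeta+6s^2\zeta-16s\zeta^2$. This function is concave, and

$$J(\tfrac15)=-(\tfrac15-s)(1+\tfrac65s)\ge-0.4\xi,\qquad J(\tfrac12)=1-5s+3s^2>0 .$$

So $J\ge-0.4x$. Furthermore $hn_2\le1$ always, and $hn_2\le0.8$ when $x\ge1/8$. The last term is therefore at least $-x/30$. Altogether,

$$\Gamma_0\ge(3.2-0.27-0.05-0.04)\,g>2.8g . \tag{25}$$

*An upper bound on $\Lambda_0$.* By (17), $\Lambda_0\le H(\zeta)+Ah(\tfrac12+\sigma)\mu/(1+3x)$, where

$$H(\zeta)=4(W-Ahs)\Big(\frac{1-2\zeta}3-2x\zeta\Big)-4Ah(2x+s)\Big(\frac{1-2\zeta}3+s\zeta\Big)+\tfrac{32}3Ahs\zeta^2 .$$

Since $W-Ahs\ge\tfrac45Ah$, the slope of $H$ between $1/5$ and $\zeta$ is at most

$$Ah\Big[-\tfrac{16}5\big(\tfrac23+2x\big)+\tfrac83\big(2x+\tfrac15\big)+\tfrac{32}{15}\cdot\tfrac7{10}\Big]<0 .$$

Hence $H(\zeta)\le H(\tfrac15)=0.8W(1-2x)-Ah\big(1.6x+\tfrac{88}{75}s+0.8s^2\big)$.

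The other term of $\Lambda_0$ is at most $Ah\big[\tfrac13(1-s)+\tfrac23\sigma+0.8x^2/(1+3x)\big]$. In the sum,

$$\tfrac13(1-s)-\tfrac{88}{75}s-0.8s^2=(\tfrac15-s)(\tfrac53+\tfrac45s)\le0.59\xi .$$

Therefore

$$\Lambda_0\le0.8W(1-2x)-Ag\Big[1.555-0.59\frac\xi x-\frac{0.8x}{1+3x}\Big]. \tag{26}$$

The bracket always exceeds $0.69$, and it is at least $1.1$ when $x<1/2$. In that case, using $2Ag=1-W$,

$$\Lambda_0\le0.8W(1-2x)-0.55(1-W)\le0.8\big(W-\tfrac53x\big). \tag{27}$$

The last inequality is linear in $W$ and holds at both ends of the interval in (5).

*The case $b\ge0$.* Here $\chi\le m_2$, so $\Gamma>2.8g$ and $\Lambda\le\Lambda_0$. If $\Lambda\le0$ we are done. Otherwise (26) forces $x<1/2$. By (5),

$$u^2\le\frac C{E^2\eta^2}\le\frac{x(1+3x)}{E^2g\,(x+0.8)^2}\le\frac{5x}{3W}.$$

Then (27) gives $0<\Lambda\le0.8W(1-u^2)$, so $u<1$. Since $N\ge EK$ and $U\le4\lambda_0E\hat EK^2$, Eq. (22) yields $T\ge1.25W(1-u)/g$. Thus

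$$T\Gamma>3.5W(1-u)>0.8W(1-u^2)\ge\Lambda .$$

*The case $b<0$.* By (7) and (21), $\chi-m_2\le0.65\lambda_0gC$. So (25) and (26) give

$$\Gamma\ge2g,\qquad\Lambda\le\Lambda_0+0.39Ag\le0.8W(1-2x).$$

Again only $x<1/2$ needs attention. There $\eta\ge0.52C>4$, so $u<1/3$. Since $-b\hat b\le(\kappa EF)^2/4<0.61$, we have $U\le1.02\cdot4\lambda_0E\hat EK^2$. Equations (7) and (22) now give

$$T\Gamma\ge\frac{0.71}{1.02}\cdot1.25\cdot\frac23\cdot2\,W>W>\Lambda .$$

We conclude that $\delta\nu>0$ along $\mathcal X$ throughout $\mathcal D$. In particular, the Jacobian in (b) never vanishes.

## VI. One Orbit for Each Label

A nonvanishing Jacobian gives only local uniqueness. To finish, we show that each level set of $(\Upsilon_r,\Upsilon_\theta)$ is connected.

Locally, $\mathcal D$ is cut out by $Q\ge0$ and, near a spherical orbit, by $R_{\max}\ge0$, where $R_{\max}$ is the local maximum of $R$ near $r_2$. The boundary faces are the spherical orbits $\mathcal S$ and the prograde and retrograde equatorial orbits $\mathcal E_+$ and $\mathcal E_-$. On $\mathcal E_\pm$, Eq. (4) gives $|L_z|>1$.

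Any set $\{E\le E_0<1,\ \Upsilon_r\ge c>0\}$ in $\mathcal D$ is compact. Indeed, the roots are bounded by $2/A$, and $\Upsilon_r\to0$ as $r_2-r_3\to0$.

*The field $\mathcal X$ enters through $\mathcal S$.* Let $p=S\delta P+kP$. By (23) and (24),

$$m(P)\,m(p)/U=TD-B>\lambda_0(T\Gamma-\Lambda)>0 .$$

As a quadratic in $r^2$, $p$ has positive leading coefficient and takes the value $-kN<0$ at $r^2=-K$. So $p=V(r^2+c)(r^2-c')$ with $c>0$. If $c'\ge r_2^2$, Eq. (11) would give $m(p)<0$. Hence $p>0$ for $r\ge r_2$.

At a turning point $S\,\delta R=2Pp$, so (19) gives $\delta R>0$ at $r_1$ and $r_2$. The apastron therefore grows, the periastron shrinks, and $\mathcal X R_{\max}>0$ on $\mathcal S$.

*The field enters through $\mathcal E_-$ and exits through $\mathcal E_+$.* At $Q=0$, Eq. (20) gives

$$\tfrac12\delta F=-a^2k-b\,\delta b=2b^2m_1-aEL_zm_4 .$$

This is positive on $\mathcal E_-$. On $\mathcal E_+$ we have $b>0$, and there are two cases:

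- If $b\ge a^2E$, then $aL_z\ge2a^2E$, and (12) gives $a^2E^2m_4>b^2m_1$.
- If $b<a^2E$, then $2b^2\le aEL_z$, and $m_1<m_4$.

Either way $\delta F<0$.

Now follow any orbit backward along $\mathcal X$. Its energy decreases at fixed $\Upsilon_r$, so by compactness it reaches $\mathcal S\cup\mathcal E_-$. Followed forward, it reaches $\mathcal E_+$ or has $E\to1$. It remains to show that $(\Upsilon_r,\Upsilon_\theta)$ is one-to-one on $\mathcal S\cup\mathcal E_-$.

*The entry faces.* Because $\mathcal X$ is transverse to each face, $(\Upsilon_r,\Upsilon_\theta)$ are local coordinates on it. Let $\mathcal Y$ be the field tangent to a face that preserves $\Upsilon_\theta$ and raises $\Upsilon_r$ at unit rate.

On $\mathcal E_-$, the conditions $\delta F=\delta C=0$ give $k=b^2\delta E/(aL_z)$, and so

$$\delta R=2\Big(Er^4+\frac{2b^2r}{a|L_z|}\Big)\delta E .$$

Raising $\Upsilon_r$ requires $m(\delta R)<0$. Thus $\mathcal Y$ lowers both $E$ and $R_{\max}$. By compactness its flow reaches the corner $\mathcal E_-\cap\mathcal S$.

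At that corner the two fields differ by $\mathcal Y_{\mathcal S}-\mathcal Y_{\mathcal E_-}=c\,\mathcal X$. Applying this relation to $R_{\max}$ gives $c>0$. Applying it to $Q$ then gives $\mathcal Y_{\mathcal S}Q>0$. So the flow passes into $\mathcal S$ and cannot return.

On $\mathcal S$ we have $r_2\ge1/(2A)$, so $C\ge Ar_2^2\ge1/(4A)$. Also $C\le\Upsilon_\theta^2\mathcal F(1/9)^2$ by (2). Hence $E$ stays away from $1$. By compactness the flow must end on $\mathcal S\cap\mathcal E_+$, at a prograde circular equatorial orbit.

Along the stable prograde circular orbits [13], $L_z$ increases with radius and $dE=\Omega\,dL_z$, with $\Omega=(r^{3/2}+a)^{-1}<1$. There $\Upsilon_\theta^2=C$ and

$$dC=2(L_z-a^2E\Omega)\,dL_z>0 .$$

So each value of $\Upsilon_\theta$ belongs to at most one such orbit.

Two points of $\mathcal S\cup\mathcal E_-$ with the same $(\Upsilon_r,\Upsilon_\theta)$ therefore flow to the same circular orbit in the same time. Reversing the flow shows that they coincide. This proves that each level set is a single arc.

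It also proves (c), since $\Upsilon_r$ increases all the way to the circular orbit. The standard epicyclic frequencies give the floor explicitly in terms of that orbit's radius:

$$1+q_\theta^{\min}=\left(\frac{r^2-4a\sqrt r+3a^2}{r^2-6r+8a\sqrt r-3a^2}\right)^{1/2}.$$

Finally, consider a point of an arc where $L_z=0$. Since $a\,\delta L_z=\delta b+a^2\delta E$, we find

$$a\hat E\,\delta L_z=\gamma k+a^2E(2-\kappa C)\,\delta E>0 .$$

So $L_z$ can change sign only once along an arc, from negative to positive, and there $\Upsilon_\varphi$ jumps upward by $2\Upsilon_\theta$. Elsewhere $\Upsilon_\varphi$ increases with $\nu$. This completes the proofs of (a) and (b).

## VII. Gravitational Radiation

Radiation reaction carries a small companion slowly through $\mathcal D$. Statement (b) shows that $(\Upsilon_\theta,q_\theta,q_\nu)$ are regular coordinates for this drift everywhere above the separatrix. In particular, the Mino frequencies can serve as the slow variables of an inspiral, as assumed in the resonance analysis of Ref. [8].

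There is no conflict with the isofrequency pairs of Ref. [7]. Boyer–Lindquist frequencies are Mino frequencies divided by the mean value of $\dot t$. The two members of a pair share their frequency ratios, so by (b) they must have different $\Upsilon_\theta$. They occupy corresponding levels of two different diagrams.

Our results concern geodesics. They fix the order of the levels, while the rate at which an inspiral crosses them still has to be computed from the gravitational self-force.

## References

[1] J. Levin, Class. Quantum Grav. **26**, 235010 (2009), arXiv:0907.5195.

[2] J. Levin and G. Perez-Giz, Phys. Rev. D **77**, 103005 (2008).

[3] Y.-K. Lim and Z. C. Yeo, arXiv:2401.13894.

[4] Y.-H. Huang, S. Guo, Y. Liang, L. Wen and K. Lin, arXiv:2612.13206.

[5] R. Grossman, J. Levin and G. Perez-Giz, Phys. Rev. D **85**, 023012 (2012).

[6] Y.-H. Huang, S. Guo, Y. Liang, L. Wen and K. Lin, arXiv:2610.31697.

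[7] N. Warburton, L. Barack and N. Sago, Phys. Rev. D **87**, 084012 (2013).

[8] M. van de Meent, Phys. Rev. D **89**, 084033 (2014), arXiv:1311.4457, Sec. II A and Appendix B.

[9] Y. Mino, Phys. Rev. D **67**, 084027 (2003).

[10] Z. Nasipak and C. R. Evans, arXiv:2105.15188.

[11] B. Carter, Phys. Rev. **174**, 1559 (1968).

[12] R. Fujita and W. Hikida, Class. Quantum Grav. **26**, 135002 (2009).

[13] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).
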